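\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\eps}{\epsilon}
\newcommand{\s}{\operatorname{c}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of the Conley conjecture]{A Short Proof of the
Conley Conjecture for Negative Monotone Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
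We give a short proof of the theorem of Ginzburg and G\"urel that
every Hamiltonian diffeomorphism of a closed, negative monotone
symplectic manifold has infinitely many periodic orbits. The proof
includes the degenerate case and covers symplectically aspherical
manifolds. From Floer theory it takes only the basic properties of one
action selector.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
The Conley conjecture predicts that, on many closed symplectic
manifolds, no Hamiltonian diffeomorphism has only finitely many
periodic orbits. Ginzburg and G\"urel proved it for negative monotone
manifolds in \cite{GG12}. The purpose of this paper is to give a much
shorter complete proof of their theorem.

For symplectically aspherical manifolds, Salamon and Zehnder
\cite{SZ} settled the weakly non-degenerate case by an index argument.
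The degenerate case was resolved much later: by Franks and Handel
\cite{FH} for surfaces, by Hingston \cite{Hi} for tori, and by
Ginzburg \cite{Gi} for all aspherical manifolds. Manifolds with
$c_1(TM)|_{\pi_2(M)}=0$ followed in \cite{GG09,He}. The negative
monotone case was revisited in \cite{CGG,GG19}, and a simple argument
for weakly exact manifolds is given in \cite{Ci}. See \cite{GG15} for
a survey.

Beyond dimension two, all of these proofs that allow degenerate orbits
rest on one hard theorem, which originates in \cite{Hi}: a
\emph{symplectically degenerate maximum} forces infinitely many
periodic orbits. In particular, \cite{GG12,CGG,GG19,Ci} quote this
theorem and treat the remaining case. Its proof in \cite{Gi,GG09,He}
starts from local Floer homology, squeezes the Hamiltonian between two
model Hamiltonians, and studies the filtered Floer homology of their
iterates. A proof for tori by generating functions is given in
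\cite{Ma}. A recent proof for all closed manifolds, \cite{BSWX}, uses
the equivariant pair-of-pants product.

We use neither this theorem nor local Floer homology, and we compute
no Floer homology groups. Their place is taken by a calculus lemma
(Lemma \ref{lemma:local}). Its main point is that one can slice off
the top of a local maximum of a generating function. This lowers the
action selector. On the other hand, the removed piece commutes with
what remains and has displaceable support, so its effect on the
selector stays bounded under iteration.

The other ingredients are borrowed. Playing the sub-additivity of the
selector against negative monotonicity is the idea of \cite{GG12}. We
phrase it through the augmented action, as in \cite{GG09,CGG,GG19}.
The strict inequality in Proposition \ref{prop:strict} is modeled on
one proved in \cite{GG19} in the absence of symplectically degenerate
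maxima. The use of a generating function in coordinates where a
unipotent return map is close to the identity comes from \cite{Hi,Gi}.
Bounds on selectors for displaceable supports were applied to periodic
orbits in \cite{Vi,Sc}, and the last step of our proof of Proposition
\ref{prop:strict} is the partial additivity argument of Entov and
Polterovich \cite[Section 7]{EP}. Hamiltonians have been truncated or
flattened to control spectral invariants in other problems; see, e.g.,
\cite{Se,HLS,AS}. What appears to be new is Lemma \ref{lemma:local}
and its application.

\subsection{Results}
Let $(M^{2n},\omega)$, $n\geq 1$, be a closed, connected symplectic
manifold. It is \emph{negative monotone} if
$$
[\omega]|_{\pi_2(M)}=\lambda\, c_1(TM)|_{\pi_2(M)}
\quad\text{for some }\lambda<0 .
$$
Both sides may vanish, so tori and all other symplectically aspherical
manifolds are included.

\begin{Theorem}[\cite{GG12}]
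\label{thm:main}
Every Hamiltonian diffeomorphism of a closed, negative monotone
symplectic manifold has infinitely many contractible periodic orbits.
\end{Theorem}

The argument gives a little more. Fix a one-periodic Hamiltonian with
time-one map $\varphi$. Let $P_k$ be the set of fixed points of
$\varphi^k$ whose $k$-periodic orbits are contractible. Note that
$P_k\subset P_{kl}$.

\begin{Theorem}
\label{thm:periods}
Let $M$ be closed and negative monotone. If $P_1$ is finite, then
$P_k\neq P_1$ for all sufficiently large $k$.
\end{Theorem}

Theorem \ref{thm:main} is an immediate consequence. If $\bigcup_kP_k$
were finite, it would be equal to some $P_m$. Then $P_{mk}=P_m$ for
all $k$, contrary to Theorem \ref{thm:periods} for $\varphi^m$.

\begin{Remark}
Suppose that $\varphi$ has finitely many fixed points. Only finitely
many primes occur as the orders of their orbits in $\pi_1(M)$. Hence,
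by Theorem \ref{thm:periods}, every large prime is the minimal period
of a contractible orbit. This contains the refinement of Theorem
\ref{thm:main} obtained in \cite{CGG}.
\end{Remark}

Section \ref{sec:prelim} lists the standard facts that we need about
indices, the action selector and generating functions. The proof is
given in Section \ref{sec:proof}.

\section{Preliminaries}
\label{sec:prelim}
From now on $M$ is closed and negative monotone. Our sign conventions
are those of \cite{GG12}.

\subsection{Conventions and notation}
The Hamiltonian vector field of $H$ is given by $i_{X_H}\omega=-dH$.
Call two Hamiltonians $[0,1]\times M\to\R$ equivalent if their flows
are homotopic with fixed end points and they have the same integral
over $[0,1]\times M$. The equivalence classes form a group $\CG$, in
which $\psi\varphi$ is obtained by running first $\varphi$ and then
$\psi$. We denote an element of $\CG$ and its time-one map by the same
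letter.

A \emph{capped orbit} $\bx$ of $\varphi\in\CG$ is a contractible
one-periodic orbit $x$ of a generating Hamiltonian $H$, together with
a disk $u$ bounded by $x$. Two disks are identified when $\omega$, or
equivalently $c_1(TM)$, vanishes on the sphere they form. The action
of $\bx$ is
$$
\CA(\bx)=-\int_u\omega+\int_0^1H_t(x(t))\,dt .
$$
The disk trivializes $TM$ along $x$. This turns the linearized flow
into an element of the universal cover of $\Sp(2n)$, defined up to
conjugation. Both the action and this element depend only on the class
of $H$ in $\CG$; see \cite{Sc,Oh}.

We normalize the Conley--Zehnder index to be $n$ at a non-degenerate
maximum of a $C^2$-small autonomous Hamiltonian, and write $\Delta$
for the mean index; see \cite{SZ}. The mean index is continuous and
homogeneous under iteration. It does not change when a path is
continued within the unipotent matrices, and it vanishes on a loop
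only if the loop is contractible. Attaching a sphere $A$ to the
capping adds $-\omega(A)$ to the action and $-2\langle
c_1(TM),A\rangle$ to the mean index. Thus a non-trivial recapping
changes the action by at least $|\lambda|$. Moreover, the
\emph{augmented action}
$$
\tA(x)=\CA(\bx)-\frac{\lambda}{2}\Delta(\bx)
$$
is independent of the capping, and $\tA(x^k)=k\tA(x)$.

We call a path in $\Sp(2n)$ starting at $I$ \emph{eligible} if, in the
universal cover, it is a limit of non-degenerate paths of
Conley--Zehnder index $n$. A capped orbit is eligible if its
linearized flow is. The index of a non-degenerate path close to a
given path $\Phi$ differs from $\Delta(\Phi)$ by at most $n$. It
differs by less than $n$ if $\Phi(1)$ has an eigenvalue other than
$1$; see \cite[p.~1357]{SZ} or \cite[(MI4)]{GG10}. Hence, for an
eligible $\bx$,
\begin{equation}
\label{eq:range}
0\leq\Delta(\bx)\leq 2n,\text{ and the linearized return map is
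unipotent if }\Delta(\bx)=0 .
\end{equation}

\subsection{Action selectors}
Let $\s\colon\CG\to\R$ be the action selector, or spectral invariant,
of the fundamental class. We use the following standard properties;
see \cite{Sc,Oh,U1,U2}.
\begin{itemize}
\item[(AS1)] If $H$ and $H'$ generate $\varphi$ and $\varphi'$, then
$$
\int_0^1\min_M(H'_t-H_t)\,dt\leq\s(\varphi')-\s(\varphi)
\leq\int_0^1\max_M(H'_t-H_t)\,dt .
$$
\item[(AS2)] $\s(\psi\varphi)\leq\s(\psi)+\s(\varphi)$.
\item[(AS3)] If $\varphi$ is non-degenerate, then $\s(\varphi)$ is the
action of a capped orbit of Conley--Zehnder index $n$.
\item[(AS4)] If an open set $U$ is displaced by $\rho\in\CG$, then
$\s(\psi)\leq\s(\rho)+\s(\rho^{-1})$ for every $\psi$ generated by a
Hamiltonian supported in $U$.
\end{itemize}
In (AS3) the index is $n$ because the fundamental class has degree $n$
in Floer homology. For (AS4), see also \cite{Os}. As in \cite{GG12},
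the construction of $\s$ requires virtual techniques when $M$ is not
weakly monotone. We make no other use of Floer theory.

By (AS1), if $\psi$ is generated by a Hamiltonian with values in
$[a,b]$, then
\begin{equation}
\label{eq:mono}
ka\leq\s\big((\psi\varphi)^k\big)-\s(\varphi^k)\leq kb
\quad\text{for all }k\geq 1 .
\end{equation}
By (AS1) and (AS2), there is a finite limit
$$
\s_\infty(\varphi)=\lim_{k\to\infty}\frac{\s(\varphi^k)}{k}
=\inf_{k\geq 1}\frac{\s(\varphi^k)}{k},
$$
and clearly $\s_\infty(\varphi^k)=k\s_\infty(\varphi)$.

\begin{Lemma}
\label{lemma:spec}
For every $\varphi\in\CG$, the number $\s(\varphi)$ is the action of
an eligible capped orbit.
\end{Lemma}

\begin{proof}
Approximate a Hamiltonian of $\varphi$ in $C^\infty$ by non-degenerate
ones, and let $\bx_j$ be the capped orbits given by (AS3). A
subsequence of the loops $x_j$ converges to an orbit $x$ of $\varphi$.
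The cappings of $x_j$ induce cappings of $x$, whose mean indices are
bounded by \eqref{eq:range}. There are only finitely many such
cappings, so one of them occurs infinitely often. It is eligible, and
its action is $\s(\varphi)$ by (AS1).
\end{proof}

\subsection{Generating functions}
\label{sec:gf}
The material of this subsection is classical; cf.\ \cite{MS}. Let
$\CF$ be the convex set of compactly supported smooth functions $F$ on
$\R^{2n}$ with $\|d^2F\|<1$ everywhere, in the operator norm. For
$F\in\CF$ the maps $w\mapsto w\pm\frac12X_F(w)$ are diffeomorphisms,
and we define $\psi_F$ by
\begin{equation}
\label{eq:gf}
\psi_F\big(w-\tfrac12X_F(w)\big)=w+\tfrac12X_F(w).
\end{equation}
Its derivative is the Cayley transform
$\Cay(A)=(I+A/2)(I-A/2)^{-1}$ of $A=DX_F(w)$, so $\psi_F$ is
symplectic. It is supported in $\supp F$, and its fixed points are the
critical points of $F$. Conversely, let a symplectomorphism fix the
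origin and have derivative close to $I$ there. Then near the origin it
has the form \eqref{eq:gf} for a function $S$ with $S(0)=0$, $dS(0)=0$
and $d^2S(0)$ small.

If $F$ and $F+f$ are in $\CF$, the isotopy $\psi_{F+sf}$,
$s\in[0,1]$, is generated by the Hamiltonian $K$ defined by
\begin{equation}
\label{eq:HJ}
K_s\big(w+\tfrac12X_{F+sf}(w)\big)=f(w).
\end{equation}
Indeed, differentiate \eqref{eq:gf} in $s$ and \eqref{eq:HJ} in $w$.
At the point in question, the velocity of the isotopy and $X_{K_s}$
are both equal to $(I-A/2)^{-1}X_f(w)$, where $A=DX_{F+sf}(w)$.

We apply this construction, ball by ball, to functions supported in
finitely many disjoint Darboux balls in $M$. We regard $\psi_F$ as the
element of $\CG$ given by the isotopy $\psi_{sF}$ and its Hamiltonian
\eqref{eq:HJ}. Call a critical point $w$ of $F$ a \emph{weak maximum}
if $d^2F(w)$ is negative semi-definite.
\begin{itemize}
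\item[(GF1)] The element $\psi_{F+f}\psi_F^{-1}\in\CG$ is generated by
the Hamiltonian $K$ in \eqref{eq:HJ}, which takes the same values as
$f$.
\item[(GF2)] If $dF=0$ near $\supp g$, then $\psi_{F+g}=\psi_g\psi_F$
in $\CG$.
\item[(GF3)] A critical point $w$ of $F$ is a constant orbit of the
isotopy $\psi_{sF}$, with action $F(w)$ and linearized flow
$\Cay(sA)$, where $A=DX_F(w)$. If this path is eligible, then $w$ is a
weak maximum.
\end{itemize}
For (GF1), the triangle with vertices $0$, $F$, $F+f$ in $\CF$
provides the required homotopy. The integrals of the Hamiltonians
agree by the homotopy invariance of the Calabi homomorphism. In (GF2),
the Hamiltonian \eqref{eq:HJ} of the path $F+sg$ is the same as that
of $sg$. In (GF3), the action is read off from \eqref{eq:HJ}. When $A$
is invertible, $\Cay(sA)$ has no eigenvalue $1$ for $s>0$. The index
of the path is then minus half the signature of $d^2F(w)$, and it
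equals $n$ only if $d^2F(w)<0$. The last assertion follows by taking
limits, since every path near $\Cay(sA)$ is homotopic with fixed end
points to $\Cay(sA')$ for some $A'$ near $A$.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
We will see that if Theorem \ref{thm:periods} fails, then some iterate
of $\varphi$ has $\s=\s_\infty$, and this value is attained only on
orbits of mean index zero. The main task is to rule this out.

As an illustration, let $\varphi$ be generated by an autonomous $H$,
and let $\s(\varphi)=0$ be attained only at an isolated local maximum
with small Hessian. Cut the graph of $H$ at a level $-\delta$ just
below this maximum. Then $H=H'+g$, where the cap $g\geq 0$ lives in a
small ball, on a set where $H'=-\delta$. The selector of $H'$ is
negative, the two flows commute, and the selector of $kg$ is bounded
in $k$. Hence $\s_\infty(\varphi)<0$.

In general we perform this operation on a generating function. We must
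also handle critical points that are not local maxima. Near such a
point we add a bump of height $h$ whose peak lies above the level $h$.
The selector grows by at most $h$, and so it cannot pick that peak.

\subsection{A local modification}
Let $B(r)$ be the open ball of radius $r$ about the origin in
$\R^{2n}$. Fix a smooth function $\chi\colon\R^{2n}\to[0,1]$ supported
in $B(2)$ and equal to $1$ on $B(1)$, and put $\chi_r(z)=\chi(z/r)$.
If $S(0)=0$, $dS(0)=0$ and $\|d^2S\|\leq\eta$ on $B(2r)$, then
$|\nabla S|\leq\eta|z|$ and $|S|\leq\eta|z|^2/2$ on this ball. Hence
\begin{equation}
\label{eq:cut}
\|d^2(\chi_rS)\|\leq C\eta .
\end{equation}
Here and in the next lemma, $C$ is a constant depending only on $n$
and $\chi$.

\begin{Lemma}
\label{lemma:local}
Let $S$ be a smooth function on a ball about the origin. Assume that
$S(0)=0$, that the origin is the only critical point of $S$, and that
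$\|d^2S\|\leq\eta$. Let $r>0$ be sufficiently small, and set $h=2\eta
r^2$. Then there are smooth functions $f$ and $g$ supported in
$B(3r)$, with Hessians of norm at most $C\eta$, such that
\begin{itemize}
\item[(a)] $|f|\leq h$ and $f+g\geq 0$;
\item[(b)] $S+f$ is constant near $\supp g$;
\item[(c)] $S+f$ has no weak maximum with value in $[0,h]$.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Case 1: the origin is a local maximum.} The maximum is strict,
as there are no other critical points. So, for small $r$, we have
$-h\leq S(z)<0$ when $0<|z|\leq 2r$. Set
$$
\delta=\min_{r/2\leq|z|\leq 2r}|S(z)|\in(0,h],\qquad
f=-\chi_r\cdot(S+\delta),\qquad g=\delta\chi_{r/2}.
$$
The Hessian bounds follow from \eqref{eq:cut} and $\delta\leq 2\eta
r^2$. Clearly $|f|\leq h$. Outside $B(r/2)$ both $f$ and $g$ are
non-negative, and on $B(r/2)$ we have $f+g=-S\geq 0$. This proves (a).
The function $S+f=(1-\chi_r)S-\delta\chi_r$ equals $-\delta$ on
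$B(r)$, which gives (b). It is negative on $B(2r)$ and has no critical
points elsewhere, which gives (c).

\emph{Case 2: the origin is not a local maximum.} We take $g=0$.
Consider the $C^1$ function $b(z)=\beta(|z|)$, where
$$
\beta(t)=
\begin{cases}
h-\eta t^2, & 0\leq t\leq r,\\
\eta(2r-t)^2, & r\leq t\leq 2r,\\
0, & t\geq 2r .
\end{cases}
$$
For $|z|<r$, the Hessian of $S+b$ is negative definite. For
$r<|z|<2r$, the second derivative of $S+b$ in the radial direction is
at least $\eta$, so there are no weak maxima. There are no critical
points with $|z|=r$, where $|\nabla b|=2\eta r>|\nabla S|$. Nor are
there any with $|z|\geq 2r$, where $\nabla b=0$.

Smooth out $\beta$ in small neighborhoods of $t=r$ and $t=2r$ by a
$C^1$-small change, keeping $0\leq\beta\leq h$ and
$|\beta''|\leq3\eta$. No critical points appear near the two spheres.
Now $b$ is smooth, $\|d^2b\|\leq 3\eta$, and for some $r'<r$:
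\begin{quote}
the Hessian of $S+b$ is negative definite on the closure of $B(r')$,
and $S+b$ has no weak maxima outside $B(r')$.
\end{quote}
By compactness, both properties persist under $C^2$-small
perturbations of $b$ supported in $B(3r)$. There are points $q$
arbitrarily close to the origin with $S(q)>0$. Take such a $q\in
B(r')$, so close to the origin that the two properties hold with
$f(z)=b(z-q)$ in place of $b$. Then (a) and (b) are clear. Any weak
maximum of $S+f$ lies in $B(r')$, where $S+f$ is concave. Its value is
therefore the maximum of $S+f$ on $B(r')$, which is at least
$$
S(q)+f(q)=S(q)+h>h .
$$
This proves (c).
\end{proof}

\subsection{Strict sub-additivity}

\begin{Proposition}
\label{prop:strict}
Let $\varphi\in\CG$ have finitely many contractible one-periodic
orbits. Assume that every eligible capped orbit with action
$\s(\varphi)$ has mean index zero. Then
$\s_\infty(\varphi)<\s(\varphi)$.
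\end{Proposition}

\begin{proof}
Adding a constant to the Hamiltonian, we may assume that
$\s(\varphi)=0$. Let $\bx_1,\ldots,\bx_m$ be the eligible capped
orbits with zero action, and let $p_i=x_i(0)$. These points are
distinct, and they are isolated fixed points of $\varphi$. The set of
actions of capped orbits is discrete. Fix $0<\eps<|\lambda|/3$ so that
$0$ is its only element in $[-\eps,\eps]$. Fix also $\eta>0$ with
$3C\eta<1$, where $C$ serves in both \eqref{eq:cut} and Lemma
\ref{lemma:local}.

\smallskip
\emph{Step 1: the modified map.} By \eqref{eq:range}, $d\varphi_{p_i}$
is unipotent. A unipotent element $e^N\in\Sp(2n)$ is conjugate in
$\Sp(2n)$ to matrices arbitrarily close to $I$. Indeed, the
Jacobson--Morozov theorem gives $Y$ in the Lie algebra with
$[Y,N]=2N$, and then $e^{-tY}e^Ne^{tY}\to I$ as $t\to\infty$. Hence
there are disjoint Darboux balls centered at the points $p_i$ such
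that, near $p_i$, the map $\varphi$ has a generating function $S_i$
with $S_i(p_i)=0$ and $\|d^2S_i\|\leq\eta$.

Cut off the functions $S_i$ as in \eqref{eq:cut}, and let $F$ be their
sum. Then $\|d^2F\|\leq C\eta$, and $\psi_F=\varphi$ near each $p_i$.
Put
$$
\theta=\psi_F^{-1}\varphi\in\CG .
$$
Choose balls $U_i$ centered at $p_i$ so small that their union $U$ is
displaceable and that, on $U_i$, the map $\theta$ is the identity,
$F=S_i$, $|F|<\eps$, and $p_i$ is the only critical point of $F$.

Apply Lemma \ref{lemma:local} to each $F|_{U_i}$, with the same small
$r$, so that in particular $h<\eps$. Denote by $f$ and $g$ the sums of
the resulting functions. By the choice of $\eta$, the functions $g$,
$F+f$ and $F+f+g$ belong to $\CF$. Set
$$
\varphi'=\psi_{F+f}\,\theta=\big(\psi_{F+f}\psi_F^{-1}\big)\varphi .
$$
By (GF1) and (a), the factor $\psi_{F+f}\psi_F^{-1}$ is generated by a
Hamiltonian $K$ with $|K|\leq h$. Since $X_{F+sf}=O(r)$ on $\supp f$,
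formula \eqref{eq:HJ} shows that $K$ is supported in $U$ when $r$ is
small. By \eqref{eq:mono},
\begin{equation}
\label{eq:small}
|\s(\varphi')|\leq h<\eps .
\end{equation}

\smallskip
\emph{Step 2: $\s(\varphi')<0$.} By Lemma \ref{lemma:spec},
$\s(\varphi')$ is the action of an eligible capped orbit $\by$ of
$\varphi'$. Let $w=y(0)$. Suppose that $w\notin U$. As $K$ is
supported in $U$, the point $w$ is then fixed by $\varphi$, and $\by$
is a capped orbit of $\varphi$ with the same action and linearized
flow. By \eqref{eq:small} this action is zero, so $w$ is one of the
points $p_i$, which is absurd. Thus $w\in U_i$ for some $i$. Since
$\theta$ is the identity on $U_i$, the point $w$ is a critical point
of $F+f$.

We claim that $\theta$ contributes nothing to the action or to the
linearized flow. The points of $U_i$ give a connected smooth family of
closed orbits of $\theta$. Cap them continuously, starting from the
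capping of $\bx_i$ at $p_i$. They are critical points of the action
functional, so they all have the same action, namely
$\CA(\bx_i)-F(p_i)=0$. Their linearized flows are mutually homotopic
loops in $\Sp(2n)$. The linearized flow of $\varphi=\psi_F\theta$
along $\bx_i$ is such a loop followed by $\Cay(sA)$, where
$A=DX_F(p_i)$. Since $\Cay(A)=d\varphi_{p_i}$ is unipotent, $A$ is
nilpotent and all the matrices $\Cay(sA)$ are unipotent. Hence the
loop has mean index $\Delta(\bx_i)=0$, and it is contractible. This
proves the claim.

By the claim and (GF3), the orbit $y$ of $\varphi'=\psi_{F+f}\theta$
has a capping for which the action is $(F+f)(w)$ and the linearized
flow is homotopic to $\Cay\big(sDX_{F+f}(w)\big)$. This action differs
from $\CA(\by)$ by less than $3\eps<|\lambda|$, so this capping is
that of $\by$. By (GF3), $w$ is a weak maximum of $F+f$, with value
$\s(\varphi')\leq h$. Now (c) shows that $\s(\varphi')<0$.

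\smallskip
\emph{Step 3: iteration.} By (b) and (GF2),
$$
\psi_g\varphi'=\psi_{F+f+g}\,\theta
=\big(\psi_{F+f+g}\psi_F^{-1}\big)\varphi .
$$
The factor in parentheses is generated by a non-negative Hamiltonian,
by (a) and (GF1). Furthermore, by (b), the map $\varphi'$ is the
identity near $\supp g$, and the Hamiltonian of $\psi_g$ is supported
in $\supp g$. Composition with $\varphi'$ thus leaves this Hamiltonian
unchanged, and so $\psi_g$ and $\varphi'$ commute in $\CG$. Using
\eqref{eq:mono} and (AS2), we obtain
$$
\s(\varphi^k)\leq\s\big((\psi_g\varphi')^k\big)
=\s\big(\psi_g^k(\varphi')^k\big)
\leq\s(\psi_g^k)+k\s(\varphi').
$$
By (AS4), $\s(\psi_g^k)$ is bounded from above independently of $k$.
Therefore $\s_\infty(\varphi)\leq\s(\varphi')<0$.
\end{proof}

\subsection{Proof}
It remains to prove Theorem \ref{thm:periods}. Suppose that $P_1$ is
finite and that $P_k=P_1$ for arbitrarily large $k$. For such a $k$,
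let $\by$ be any eligible capped orbit of $\varphi^k$ with action
$\s(\varphi^k)$. At least one exists by Lemma \ref{lemma:spec}. Then
$y=x^k$ for a contractible one-periodic orbit $x$, and
\begin{equation}
\label{eq:aug}
\s(\varphi^k)=k\tA(x)+\frac{\lambda}{2}\Delta(\by),
\qquad 0\leq\Delta(\by)\leq 2n .
\end{equation}
In particular, $|\tA(x)-\s(\varphi^k)/k|\leq n|\lambda|/k$. The
augmented action takes finitely many values on one-periodic orbits,
and $\s(\varphi^k)/k\to\s_\infty(\varphi)$. So if $k$ is large enough,
then $\tA(x)=\s_\infty(\varphi)$ for every choice of $\by$. Since
$\lambda<0$, \eqref{eq:aug} now yields
$$
k\s_\infty(\varphi)\leq\s(\varphi^k)
=k\s_\infty(\varphi)+\frac{\lambda}{2}\Delta(\by)
\leq k\s_\infty(\varphi).
$$
Thus $\Delta(\by)=0$ for every choice of $\by$, and
$\s(\varphi^k)=\s_\infty(\varphi^k)$. As $P_k$ is finite, this
contradicts Proposition \ref{prop:strict} applied to $\varphi^k$.
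Theorems \ref{thm:periods} and \ref{thm:main} follow. \qed

\end{document}
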